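\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thmA}{Theorem 2.1}
\newtheorem*{thmB}{Theorem 2.2}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\Rea}{\operatorname{Re}}

\title[Weighted equilibrium measures and circular sets]
{Weighted equilibrium measures and circular sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bloom expresses the weighted Green function and weighted
equilibrium measure of a compact set in $\C^N$ in terms of a circular set in
$\C^{N+1}$. We give a short proof which treats all compact sets and all
admissible weights at once. The relation between the measures follows from
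a pointwise identity for smooth forms and a single decreasing limit.
\end{abstract}
\maketitle

\section*{Introduction}

Let $w=e^{-Q}$ be an admissible weight on a compact set $E\subset\C^N$. Write
$V_{E,Q}$ for the weighted Green function and $d\mu_{eq}(E,w)$ for the
weighted equilibrium measure (section 1 contains the definitions). Bloom
\cite{B} showed that both can be recovered from the unweighted potential
theory of the circular set
\[
Z=\{(t,t\lambda)\in\C^{N+1}:\ \lambda\in E,\ |t|=w(\lambda)\}.
\]
This correspondence has since been applied, for example, to weighted
transfinite diameters \cite{BL2}.

Put $L(t,z)=z/t$ for $t\neq0$. We prove the two main results of \cite{B},
with no regularity assumption on $E$, $w$ or $Z$:

\begin{thmA}
$H_Z=V_{E,Q}\circ L+\log|t|$ for $t\ne0$, and $V_Z=\max(0,H_Z)$ on
$\C^{N+1}$.
\end{thmA}

\begin{thmB}
The measure $d\mu_{eq}(Z)$ has compact support in $\{t\neq0\}$, and
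\[
L_*\Big(\frac1{2\pi}\,d\mu_{eq}(Z)\Big)=d\mu_{eq}(E,w).
\]
\end{thmB}

Here $V_Z$ is the Green function of $Z$ and $H_Z$ is its homogeneous Green
function. (We refer to the arXiv version of \cite{B}. Its introduction prints
$V_Z$ in the first formula, where its section 2 correctly has $H_Z$.)

Special cases are due to DeMarco \cite{DeM}, and the relation between the
measures is familiar for endomorphisms of projective space
\cite[section 1.3]{BB}. The proof of theorem 2.2 in \cite{B} follows DeMarco,
whose argument is traced there to Briend. It has two stages. For regular $Z$,
one integrates by parts, exchanges $V_Z$ for $H_Z$ by a truncation and a
limit, slices the resulting current along the lines through the origin, and
integrates by parts again on each line. The general case is then reached by
approximating $(E,w)$ by locally regular sets with continuous weights,
constructed as in \cite[section 7]{BL1}. The formula $V_Z=\max(0,H_Z)$ is
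quoted from Siciak \cite{Si}.

Our proof needs neither stage. The relation between the measures holds with
any locally bounded plurisubharmonic function in place of $V_{E,Q}^*$
(lemma 2.2), so we may smooth this function by convolution and leave $E$ and
$w$ alone. If the maximum is smoothed at the same time, the Monge--Amp\`ere
density along each line is the derivative of a function which rises from $0$
to $1$. Thus the fundamental theorem of calculus replaces the integrations by
parts and the slicing, and the theory of regular sets is not used at all.

The individual tools are classical. Smoothing a maximum by convex functions
$\chi$ and expanding $(dd^c\chi(h))^n$ is a standard device; compare
Demailly's boundary measures \cite{De} and B\l ocki's product formula
\cite{Bl}. The first formula of theorem 2.1 is immediate from Siciak's
$H$-principle, and we prove it as in \cite{B}. For the second we include a
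direct proof, by Hartogs' disc argument (cf.\ \cite[section 2.6]{H}). No
result of \cite{B} is assumed.

The two theorems are proved in section 2, where we also describe
$d\mu_{eq}(Z)$ on each line. In section 3 the same lemmas are applied to
general circular sets.

\section{Preliminaries}

We use $d^c=i(\bar\partial-\partial)$, so that $d^c\log|t|=d\arg t$. We
abbreviate plurisubharmonic to PSH, and count the constant $-\infty$ as PSH.
A star denotes upper semicontinuous (u.s.c.) regularization. On $\C^n$ let
\begin{align*}
\cL&=\{u\ \text{PSH}:\ u(x)\le\log^+|x|+C\ \text{for some constant }C\},\\
\cH&=\{u\in\cL:\ u(\zeta x)=u(x)+\log|\zeta|\ \text{for all }\zeta\in\C\}.
\end{align*}
For a bounded set $K\subset\C^n$ put
\[
V_K=\sup\{u\in\cL:u\le0\text{ on }K\},\qquad
H_K=\sup\{u\in\cH:u\le0\text{ on }K\}.
\]
If $K$ is non-pluripolar, its equilibrium measure is
$d\mu_{eq}(K)=(dd^cV_K^*)^n$. The set $K$ is \emph{circular} if
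$e^{i\theta}K=K$ for all real $\theta$.

Besides elementary properties of PSH functions, the two theorems require the
following standard facts.

\begin{enumerate}
\item[(A)] (\cite[theorem 2.1]{BT}.) If PSH functions $v_j$ decrease to a
locally bounded PSH function $v$ on an open subset of $\C^n$, then
$(dd^cv_j)^n\to(dd^cv)^n$ against continuous functions of compact support.
In particular, by smoothing, $(dd^cv)^n$ does not depend on the choice of
holomorphic coordinates.
\item[(B)] (\cite[chapter 5]{K}.) A bounded set $K$ is non-pluripolar if and
only if $V_K^*\in\cL$. In that case $d\mu_{eq}(K)$ is supported in
$\overline K$.
\end{enumerate}
One further fact is used only in corollary 2.1 and section 3.
\begin{enumerate}
\item[(C)] (\cite{BT}; \cite[chapter 4]{K}.) If $u$ is the supremum of a
family of PSH functions locally bounded above, then $\{u<u^*\}$ is
pluripolar. If $v$ is PSH and locally bounded, then $(dd^cv)^n$ has no mass
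on pluripolar sets.
\end{enumerate}

A weight $w$ on a compact set $E\subset\C^N$ is \emph{admissible} if
$w:E\to[0,\infty)$ is u.s.c.\ and $\{w>0\}$ is non-pluripolar. With
$Q=-\log w$, set
\[
V_{E,Q}=\sup\{u\in\cL:u\le Q\text{ on }E\},\qquad
d\mu_{eq}(E,w)=(dd^cV_{E,Q}^*)^N.
\]
Some set $E_k=\{w\ge1/k\}$ is non-pluripolar, and
\[
-\log\max_Ew\ \le\ V_{E,Q}\ \le\ V_{E_k}+\log k .
\]
By (B), therefore, $V_{E,Q}^*$ is locally bounded and belongs to $\cL$.

\section{Green functions and equilibrium measures}

We begin with Siciak's formula.

\begin{lemma}
If $K\subset\C^n$ is nonempty, bounded and circular, then $V_K=\max(0,H_K)$.
\end{lemma}

\begin{proof}
Clearly $V_K\ge\max(0,H_K)$. For the converse it suffices, after subtracting
a small constant, to show that $v\le\max(0,H_K)$ whenever $v\in\cL$ and $v<0$
on $K$. The set
\[
D=\{x:\ v(\zeta x)<0\ \text{for all }|\zeta|\le1\}
\]
is open and balanced. By the maximum principle it contains $K$, and hence it
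contains a ball $\{|x|<\delta\}$. Let $g(x)=\inf\{r\in\R:e^{-r}x\in D\}$, so
that for $c\in\C$
\begin{equation}\label{gauge}
g(x)<\Rea c\iff e^{-c}x\in D .
\end{equation}
Then $g$ is u.s.c., $g(\zeta x)=g(x)+\log|\zeta|$,
$g(x)\le\log(|x|/\delta)$, and $g<0$ on $K$.

Let $a,b\in\C^n$ and let $p$ be a polynomial with
$g(a+\tau b)<\Rea p(\tau)$ for $|\tau|=1$. By \eqref{gauge} this says that
\[
v\big(\zeta e^{-p(\tau)}(a+\tau b)\big)<0\qquad\text{for all }|\zeta|\le1 .
\]
The maximum principle in $\tau$ extends this inequality, and so the original
one, to $|\tau|\le1$. This is the usual criterion for subharmonicity
\cite[theorem 1.6.3]{H}, so $g$ is PSH. Hence $g\in\cH$ and $g\le H_K$.

Now fix $x$ and $r>\max(0,g(x))$. The function
$v(\zeta e^{-r}x)-\log|\zeta|$ of $\zeta\ne0$ is subharmonic, bounded above
for $|\zeta|\ge1$, and negative for $|\zeta|=1$. It is therefore $\le0$ at
$\zeta=e^r$; that is, $v(x)\le r$. Thus $v\le\max(0,g)\le\max(0,H_K)$.
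\end{proof}

\begin{theorem}
$H_Z=V_{E,Q}\circ L+\log|t|$ for $t\ne0$, and $V_Z=\max(0,H_Z)$ on
$\C^{N+1}$.
\end{theorem}

\begin{proof}
If $u\in\cL(\C^N)$, then $\tilde u(t,z)=u(z/t)+\log|t|$ is PSH for $t\ne0$
and is at most $\log|(t,z)|+C$. So it extends, by upper limits, to a member
of $\cH(\C^{N+1})$. Every member $\tilde u$ of $\cH(\C^{N+1})$ arises in this
way, from $u=\tilde u(1,\cdot)$.

For $\lambda\in E$ and $|t|=w(\lambda)>0$ we have
$\tilde u(t,t\lambda)=u(\lambda)-Q(\lambda)$. Points with $w(\lambda)=0$
impose no condition on $u$ or $\tilde u$, since $Q(\lambda)=+\infty$ and
$\tilde u(0)=-\infty$. Hence $\tilde u\le0$ on $Z$ exactly when $u\le Q$ on
$E$. Taking suprema gives the first formula. The second is lemma 2.1.
\end{proof}

The next lemma is the main step. It involves no set and no weight.

\begin{lemma}
Let $u$ be a locally bounded PSH function on $\C^N$, and let
\[
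v(t,\lambda)=\max\big(0,\,u(\lambda)+\log|t|\big),\qquad
(t,\lambda)\in\C^*\times\C^N .
\]
Then the projection $(t,\lambda)\mapsto\lambda$ carries $(dd^cv)^{N+1}$ to
$2\pi(dd^cu)^N$.
\end{lemma}

\begin{proof}
By convolution choose smooth PSH functions $u_j\downarrow u$. Convolving
$\max(0,r)$ with a shrinking even kernel, choose smooth convex nondecreasing
functions $\chi_j(r)\downarrow\max(0,r)$ which equal $\max(0,r)$ for
$|r|\ge1$. Write $t=e^{s+i\theta}$ and put
\[
h_j=u_j(\lambda)+s,\qquad v_j=\chi_j(h_j).
\]
The $v_j$ are smooth and PSH, and they decrease to $v$.

Since $dd^cs=0$,
\[
dd^cv_j=\chi_j'(h_j)\,dd^cu_j+\chi_j''(h_j)\,dh_j\wedge d^ch_j .
\]
We have $(dd^cu_j)^{N+1}=0$ and $(dh_j\wedge d^ch_j)^2=0$, so just one term
of the binomial expansion of $(dd^cv_j)^{N+1}$ survives. In that term
$dh_j=ds+du_j$ and $d^ch_j=d\theta+d^cu_j$ may be replaced by $ds$ and
$d\theta$, because $(dd^cu_j)^N$ already has top degree in $\lambda$. Hence
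\begin{equation}\label{key}
\begin{aligned}
(dd^cv_j)^{N+1}
&=(N+1)\,\chi_j'(h_j)^N\chi_j''(h_j)\;ds\wedge d\theta\wedge(dd^cu_j)^N\\
&=\frac{\partial}{\partial s}\Big[\chi_j'(u_j+s)^{N+1}\Big]\;
ds\wedge d\theta\wedge(dd^cu_j)^N .
\end{aligned}
\end{equation}

Let $\phi\ge0$ be continuous with compact support in $\C^N$. On that support
$u\le u_j\le u_1$, so $|u_j|\le M$ there for some $M$ independent of $j$. For
such $\lambda$, the bracket in \eqref{key} is $0$ when $s\le-M-1$ and $1$
when $s\ge M+1$. Let $\eta(s)$ be continuous with compact support and equal
to $1$ for $|s|\le M+1$. Integrating \eqref{key} first in $s$ and $\theta$
gives
\[
\int\eta(s)\phi(\lambda)\,(dd^cv_j)^{N+1}=2\pi\int\phi\,(dd^cu_j)^N .
\]
By (A), the same equality holds for $v$ and $u$. Letting $\eta\uparrow1$
proves the lemma.
\end{proof}

\begin{theorem}
The measure $d\mu_{eq}(Z)$ has compact support in $\{t\neq0\}$, and
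\[
L_*\Big(\frac1{2\pi}\,d\mu_{eq}(Z)\Big)=d\mu_{eq}(E,w).
\]
\end{theorem}

\begin{proof}
Since $V_{E,Q}^*\in\cL$, theorem 2.1 gives $H_Z\le\log|(t,z)|+C$ for
$t\ne0$. The bound holds for $t=0$ as well, because each function competing
for $H_Z$ is there the upper limit of its values on $\{t\ne0\}$. So
\[
0\le V_Z^*\le\max\big(0,\log|(t,z)|+C\big).
\]
Thus $V_Z^*\in\cL$, the set $Z$ is non-pluripolar, and $d\mu_{eq}(Z)$
vanishes near the origin. As $E$ is compact and $w$ is u.s.c.,
\begin{equation}\label{closure}
\overline Z\subset\{(t,t\lambda):\ \lambda\in E,\ |t|\le w(\lambda)\},
\end{equation}
and this set meets $\{t=0\}$ only at the origin. The first assertion now
follows from (B).

On $\{t\ne0\}$ use the holomorphic coordinates $(t,\lambda)=(t,z/t)$, in
which $L$ is the projection onto $\lambda$. Regularizing in theorem 2.1
gives
\begin{equation}\label{reg}
V_Z^*(t,t\lambda)=\max\big(0,\,V_{E,Q}^*(\lambda)+\log|t|\big).
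\end{equation}
The second assertion is therefore lemma 2.2 with $u=V_{E,Q}^*$.
\end{proof}

For regular $Z$, the proof in \cite{B} also describes $d\mu_{eq}(Z)$ on each
line, and this is used there for the Bernstein--Markov inequality. We recover
the description for every admissible weight. For $\lambda\in E$ let
$dm_\lambda$ be the uniform probability measure on
$\{(t,t\lambda):|t|=w(\lambda)\}$.

\begin{corollary}
For every continuous function $\psi$ on $\C^{N+1}$,
\[
\frac1{2\pi}\int\psi\,d\mu_{eq}(Z)
=\int_E\Big(\int\psi\,dm_\lambda\Big)\,d\mu_{eq}(E,w)(\lambda).
\]
\end{corollary}

\begin{proof}
Put $u=V_{E,Q}^*$. For $d\mu_{eq}(Z)$-almost every point $(t,t\lambda)$ we
have $\lambda\in E$ and
\[
-u(\lambda)\ \le\ \log|t|\ \le\ -Q(\lambda)\ \le\ -u(\lambda).
\]
The first inequality holds because, by \eqref{reg}, $V_Z^*$ vanishes on the
open set where it fails. The second is \eqref{closure}. The third fails only
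for $\lambda$ in a pluripolar subset of $E$, which is negligible by (C) and
theorem 2.2. So $|t|=w(\lambda)$ almost everywhere.

Like $V_Z^*$, the measure $d\mu_{eq}(Z)$ is invariant under multiplication
by $e^{i\theta}$. We may thus replace $\psi$ by its average over $\theta$,
which equals $\int\psi\,dm_\lambda$ almost everywhere. Now apply theorem 2.2.
\end{proof}

\section{General circular sets}

In \cite[section 5]{B} a general circular set is treated as a limit of sets
of the form $Z$. Our two lemmas apply to it directly.

\begin{proposition}
Let $K\subset\C^{N+1}$ be bounded, circular and non-pluripolar. Then
$d\mu_{eq}(K)$ has no mass on $\{t=0\}$, and
\[
L_*\Big(\frac1{2\pi}\,d\mu_{eq}(K)\Big)=\big(dd^cH_K^*(1,\cdot)\big)^N .
\]
\end{proposition}

\begin{proof}
The first assertion follows from (C). If $K\subset\{|x|\le R\}$, then
$\log(|x|/R)\le H_K\le V_K$. Hence $H_K^*\in\cH$, and $u=H_K^*(1,\cdot)$ is
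PSH and locally bounded. By lemma 2.1,
$V_K^*(t,t\lambda)=\max(0,u(\lambda)+\log|t|)$ for $t\ne0$, and lemma 2.2
gives the result.
\end{proof}

\end{document}
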